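\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rate}{\mathcal{E}}
\allowdisplaybreaks

\title{Faster than $1/T$: Optimal Last-Iterate Rates\\ for Decentralized Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly two decentralized players can solve an unknown $m\times n$ zero-sum game. For $m\ge n$, we give a deterministic protocol under which the pair played in round $T$ has duality gap $O(\log m\sqrt{\log n}/T^{3/2})$, for every $T$. Honest players suffer $O(\sqrt{\log m\log n})$ dynamic regret at every horizon, and each player keeps the optimal regret against an adversary. The construction has three parts: a form of exponential weights whose lazy copy moves very little, a leader--follower method in which one player learns the other's response by rank-one updates, and a short handshake that makes the method decentralized. We also prove a matching lower bound for $\log m\le T\le\min\{m^{1/2-\delta},n^{1-\delta}\}$. It holds for all deterministic algorithms, even centralized ones that only estimate the value. In particular, the deterministic matrix--vector complexity of an $\varepsilon$-equilibrium of a large $n\times n$ game is $\Theta(\varepsilon^{-2/3}\log n)$, with no further logarithms.
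\end{abstract}

\section{Introduction}

Two players who repeatedly play an unknown zero-sum game can learn an equilibrium while seeing only their own payoff vectors. \citet{DDK} asked for a simple protocol that does so quickly when both players follow it, and that still protects a player whose opponent does not. \citet{RS} gave one based on optimistic mirror descent. \citet{LbH} then obtained, without knowledge of the horizon, an error of $O(1/T)$ in the value of the game, $O(\log T)$ regret against an honest opponent, and $O(\sqrt T)$ regret against an adversary.

The rate $1/T$ has remained the benchmark for decentralized play, and the lower bound of \citet{DDK} is usually cited for its optimality. That bound concerns time averages, in which one poor initial round leaves a trace of order $1/T$. It does not constrain the pair played in round $T$. Indeed, \citet{KOS26} recently showed that a \emph{centralized} algorithm can reach a duality gap of $\mathrm{polylog}(mnT)/T^{3/2}$ with $T$ matrix--vector products.

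This leaves two questions. Can decentralized players beat $1/T$ in every round while staying safe against an adversary? And what is the exact rate, including its dependence on the size of the game?

We answer the first question affirmatively, and the second for deterministic algorithms in high dimension. Write
\[
M=1+\log\max\{m,n\},\qquad N=1+\log\min\{m,n\}.
\]
For $T\ge M$ the rate is $M\sqrt N/T^{3/2}$. It is summable in $T$, so honest players have bounded regret even against the best action of each round. Both the upper and the lower bound improve on what was known for centralized algorithms.

We proceed as follows. First, we modify exponential weights so that a constant-factor approximation of the weights has logarithmic total movement. Second, we use this stability to let one player learn a linear model of the other's response, which permits step sizes of order $\sqrt T$. Third, we turn the resulting method into an anytime, decentralized and robust protocol. Finally, we prove the lower bound.

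\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & Honest regret & Dynamic regret & Error at round $T$ & Decentralized\\
\midrule
\citet{LbH} & $\log T$ & -- & $1/T$ & yes\\
\citet{Cai} & $M\log T$ & $M\log T$ & $M/T$ & yes\\
\citet{T25} & $\sqrt{MN}$ & $\sqrt{MN}\log T$ & $\sqrt{MN}/T$ & if $m,n$ known\\
\citet{KOS26} & -- & -- & $\mathrm{polylog}(mnT)/T^{3/2}$ & no\\
This paper & $\sqrt{MN}$ & $\sqrt{MN}$ & $M\sqrt N/T^{3/2}$ & yes\\
\bottomrule
\end{tabular}
\caption{Upper bounds, up to constants. The first row omits the dependence on $m,n$. The third row combines two different dynamics.}
\end{table}

\subsection{Related Work}

\noindent\textbf{Decentralized dynamics:} Honest regret independent of $T$ is known \citep{RS,HAM}. \citet{Cai} obtained the last-iterate rate $O(M/T)$ by playing averages and recovering the unplayed feedback by linearity, as \citet{LbH} also do. \citet{T25} improved $M$ to $\sqrt{MN}$ when each player knows the size of the game. \citet{T26} proved that, for deterministic dynamics, the larger of the two regrets is $\Omega(\sqrt{MN})$ in the worst case, provided $m\ge n$, $\log m\le n^{1-\delta}$, $T\ge\log_2m$ and $n$ is large. Our bound on the \emph{dynamic} regret is therefore optimal in that range.

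\medskip
\noindent\textbf{Matrix--vector complexity:} \citet{KOS25} broke the $1/\varepsilon$ barrier, and \citet{KOS26} reached $\varepsilon^{-2/3}\mathrm{polylog}(mn/\varepsilon)$ products. \citet{KS} showed that deterministic algorithms have error $\Omega(T^{-3/2}/\log(mn))$ in high dimension, and \citet{WF} extended the exponent to randomized algorithms. These lower bounds do not grow with the dimension. \citet{T26} showed that $\Omega(N)$ products are needed for constant accuracy.

\medskip
\noindent\textbf{Borrowed ideas:} From \citet{KOS25,KOS26} we take the principle that each step either makes progress or teaches us something about the matrix, whose Frobenius norm is bounded in the local norms. They control the drift of these norms with a multi-point proximal method, and Lemma~\ref{lem:lazy} is our replacement for it. Lazy approximations of weights are standard in inverse maintenance (see \citealp{AJK}), and our model update is the symmetric rank-one update of quasi-Newton methods \citep{NW}. Signaling by a best response appears in \citet{LbH}. Falling back to a safe algorithm appears in \citet{DDK} and \citet{SALS}. The sources of the lower bound are described in Section~\ref{sec:lower}.

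\section{Preliminaries and Notation}

Let $\Delta_d$ be the simplex in $\RR^d$ and $\one$ the all-ones vector. Exponentials and squares of vectors, the product $\circ$ and the maximum $\vee$ are taken coordinatewise. Logarithms are natural. For $x,p\in\Delta_d$ with $p>0$, Pinsker's inequality and Taylor's theorem give
\begin{equation}\label{eq:kl}
\|x-p\|_1^2\le2\KL(x\|p),\qquad
\sum_i\frac{(x_i-p_i)^2}{\max\{x_i,p_i\}}\le2\KL(x\|p).
\end{equation}

The \emph{margin} of $x$ over $p$ on a payoff vector $g$ is
\[
\Gamma_p(x,g)=\ip xg-\log\ip p{e^g}.
\]
It is concave in $g$, vanishes at $g=0$, and is unchanged when a multiple of $\one$ is added to $g$. It equals $\KL(x\|p)$ if $x\propto p\circ e^g$. Concavity and the bound $e^z\le1+z+z^2$ for $|z|\le1$ give
\begin{align}
\Gamma_p(x,\theta g)&\ge\theta\,\Gamma_p(x,g)&&\text{for }\theta\in[0,1],\label{eq:scale}\\
\Gamma_p(x,g)&\ge\ip{x-p}g-\ip p{g^2}&&\text{for }\|g\|_\infty\le1.\label{eq:small}
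\end{align}

For a positive vector $w$, let $Q(w)=\diag(w)-ww^\top/\|w\|_1$. Then
\begin{equation}\label{eq:Q}
\ip z{Q(w)z}=\min_{c\in\RR}\sum_jw_j(z_j-c)^2 .
\end{equation}
Hence $Q(w)\succeq0$, $Q(w)\one=0$, and $Q(w)\preceq Q(w')$ whenever $w\le w'$.

With $d\ge2$ actions and payoffs in $[-1,1]$, Hedge has regret at most $\sqrt{2T\log d}$ if $T$ is known, and $O(\sqrt{T\log d})$ if it is not \citep[Theorems 2.2 and 2.3]{CBL}.

\section{Problem Formulation and Main Result}

Let $m,n\ge2$. A bound on the payoffs is known, so we may rescale and assume $A\in[-1,1]^{m\times n}$. The value of the game is $V=\min_{y\in\Delta_n}\max_{x\in\Delta_m}\ip x{Ay}$. In round $t$ the players choose $x_t$ and $y_t$. The $x$-player then observes $Ay_t$ and the $y$-player observes $A^\top x_t$. Neither is told $A$, the opponent's strategies, the opponent's number of actions, or the horizon. This is the model of \citet{LbH}. A player is \emph{honest} if it follows the protocol.

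We measure the error by the duality gap
\[
\gap(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j\in[0,2].
\]
It is convex in $(x,y)$ and bounds $|V-\ip x{Ay}|$. The regret and the dynamic regret of the $x$-player are
\[
R_T=\max_{x\in\Delta_m}\sum_{t=1}^T\ip{x-x_t}{Ay_t},\qquad
D_T=\sum_{t=1}^T\max_{x\in\Delta_m}\ip{x-x_t}{Ay_t},
\]
and those of the $y$-player are defined symmetrically. Clearly $R_T\le D_T\le\sum_{t\le T}\gap(x_t,y_t)$. Our rate is
\[
\rate(T)=\min\Big\{1,\frac MT\Big\}\cdot\min\Big\{1,\sqrt{\frac NT}\Big\}
=\min\Big\{1,\ \sqrt{\frac NT},\ \frac{M\sqrt N}{T^{3/2}}\Big\}.
\]

\begin{theorem}[Main result, informal]\label{thm:informal}
There is a deterministic decentralized protocol such that, for all $m,n,T$,
\[
|V-\ip{x_T}{Ay_T}|\le\gap(x_T,y_T)=O(\rate(T)),\qquad R_T\le D_T=O(\sqrt{MN})
\]
if both players are honest, and $R_T=O(\sqrt{T\log m})$ against any opponent.

Conversely, fix $\delta>0$, let $m\ge n$ be large, and let $T\le\min\{m^{1/2-\delta},n^{1-\delta}\}$. Then every deterministic protocol has $|V-\ip{x_T}{Ay_T}|=\Omega_\delta(\rate(T))$ on some game.
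\end{theorem}

The two halves are made precise in Theorems~\ref{thm:full} and~\ref{thm:lower}.

\section{Lazy Weights, a Leader and a Follower}

Section~\ref{sec:ideas} explains the approach. Sections~\ref{sec:lazy} and~\ref{sec:lf} develop its two components, and Section~\ref{sec:full} assembles the protocol.

\subsection{High-Level Ideas}\label{sec:ideas}

Ignore logarithms for the moment. If the players take $T$ implicit exponential-weights steps of size $\lambda$, their averages have gap $1/(\lambda T)$. Optimistic methods approximate the implicit step well enough for constant $\lambda$. We want $\lambda\approx\sqrt T$.

Let the $y$-player respond to whatever the $x$-player proposes. When the proposal moves by $v$, the $x$-player's payoff vector moves by a constant times $-\lambda Sv$, where $S=AQ(w)A^\top$ and $w$ approximates the $y$-player's weights. A player who knew $S$ could take the implicit step alone. Now $S$ is positive semidefinite and has bounded diagonal. So $r$ rank-one updates predict $Sv$ with a typical error of $1/r$ in the local norms, and this is enough for $\lambda^2\approx r$.

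The obstacle is that $S$ and the local norms change with the weights. We arrange for their total movement to be $O(M)$. Most of $O(M)$ blocks of $r\approx T/M$ iterations then see only bounded movement, and we relearn $S$ in each block.

\subsection{Lazy Exponential Weights}\label{sec:lazy}

The state consists of $p\in\Delta_d$ and a positive \emph{lazy copy} $w$, with $w/2\le p\le2w$. Initially $p=w=\one/d$.

\begin{algorithm}[h]
\caption{Lazy update of $(p,w)$ by a vector $g$}\label{alg:lazy}
\begin{enumerate}
\item Let $b=p\circ e^g/\ip p{e^g}$.
\item For $\tau>0$, let $w_i'$ be the point of $\big[\sqrt{\tau b_iw_i/2},\sqrt{2\tau b_iw_i}\,\big]$ closest to $w_i$, and let $p_i'=\tau b_iw_i/w_i'$.
\item Take the smallest $\tau$ for which $\sum_ip'_i=1$, and return $(p',w')$.
\end{enumerate}
\end{algorithm}

The number $p_i'$ is continuous in $\tau$ and lies in the same interval as $w'_i$. So a suitable $\tau$ exists, and $w'/2\le p'\le2w'$. In words, $w_i$ stays put until $p_i$ differs from it by a factor of two, and from then on the two share the update.

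\begin{lemma}\label{lem:lazy}
For any $g_1,\dots,g_T\in\RR^d$, the successive states $(p_t,w_t)$ satisfy
\[
\max_i\sum_{t=1}^Tg_{t,i}-\sum_{t=1}^T\log\ip{p_t}{e^{g_t}}+\frac12\sum_{t=1}^T\|w_{t+1}-w_t\|_1\le2(1+\log d).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lazy}.
\end{proof}

Without the movement term, this is the usual inequality for exponential weights up to a constant factor.

\subsection{The Leader--Follower Method}\label{sec:lf}

In this subsection $m\ge n$, both players know $M$ and $N$, and the $x$-player leads. If $m<n$, exchange the players and replace $A$ by $-A^\top$. The leader's state is $(p,a)$ and the follower's is $(q,w)$.

In one round a player can \emph{show} a strategy, which reveals the corresponding payoff vector to the opponent. We assume for now that it can instead \emph{send} one real number; Section~\ref{sec:full} implements this. A vector $z$ with $\ip\one z=0$ has the form $\sigma(y'-y'')$ with $y',y''\in\Delta_n$. So the follower can \emph{deliver} $Az$ in three rounds, by sending $\sigma$ and showing $y'$ and $y''$.

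\medskip
\noindent\textbf{The follower's response.} Let $h(\xi)=\xi$ for $\xi\le1$ and $h(\xi)=e^{\xi-1}$ for $\xi>1$. For $g\in\RR^n$, define $Y(g)\in\Delta_n$ by
\[
Y(g)_j=\max\{0,\ q_j+6w_j\,h(g_j-\nu)\},
\]
where $\nu$ is the unique number that makes the coordinates sum to one. This response is almost linear, and its own margin pays for the nonlinearity.

\begin{lemma}\label{lem:response}
Let $\mu=\Gamma_q(Y(g),g)$. Then $\mu\ge0$. If $\|g-g'\|_\infty\le\sigma\le1/48$, then
\[
\|Y(g)-Y(g')-6Q(w)(g-g')\|_1\le6\cdot10^4\,\sigma\mu .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:response}.
\end{proof}

\noindent\textbf{The leader's proposal.} Fix an integer $r\ge1$ and set $\lambda=10^{-3}\sqrt{r/(MN)}$. Given a vector $Ay^0$ and a symmetric matrix $B$, the leader predicts that proposing $x$ will produce the payoff vector
\[
f(x)=Ay^0-6\lambda NB(x-p).
\]
It chooses $x\in\Delta_m$ and $s\in(0,1]$ such that
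\begin{equation}\label{eq:leader}
x\propto p\circ e^{s\lambda Mf(x)},\qquad \KL(x\|p)\le1/r,\qquad \KL(x\|p)=1/r\ \text{ if }s<1 .
\end{equation}
Such a pair always exists (Appendix~\ref{app:lf}, Step 0). The complete method is Algorithm~\ref{alg:lf}. The follower maintains $Q(w)$ as a difference $Q^+-Q^-$ of two increasing matrices, so that the leader can approximate $AQ^+A^\top$ and $AQ^-A^\top$ from below.

\begin{algorithm}[t]
\caption{Leader--follower method with parameter $r$}\label{alg:lf}
Start from the uniform states and run $\lceil42M\rceil$ blocks. At the start of each block set $Q^+=Q(w)$, $Q^-=0$ and $B^+=B^-=0$. A block consists of $r$ iterations of the following steps.
\begin{enumerate}
\item The leader shows $p$. The follower then shows $y^0=Y(-\lambda NA^\top p)$.
\item The leader finds $(x,s)$ satisfying \eqref{eq:leader} with $B=B^+-B^-$, shows $x$ and sends $s$.
\item Let $v=x-p$ and $g=-\lambda NA^\top x$. The follower shows $y=Y(g)$ and delivers $AQ^+A^\top v$ and $AQ^-A^\top v$. It computes $\mu=\Gamma_q(y,g)$ and sends $\theta=\min\{s/2,\,1/(r\mu)\}$, where $1/0=\infty$.
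\item The players send each other the two terms of
\[
G=-\tfrac1M\log\ip p{e^{\theta\lambda MAy}}-\tfrac1N\log\ip q{e^{\theta g}} .
\]
If $G<0$, both replace $\theta$ and $G$ by $0$.
\item For each sign, the leader computes $z^\pm=AQ^\pm A^\top v-B^\pm v$ and $u^\pm=z^\pm/\sqrt{\ip v{z^\pm}}$, with $u^\pm=0$ if $\ip v{z^\pm}=0$. It adds $u^\pm(u^\pm)^\top$ to $B^\pm$.
\item Using Algorithm~\ref{alg:lazy}, the leader updates $(p,a)$ by $\theta\lambda MAy$ and the follower updates $(q,w)$ by $\theta g$. If $w'$ is its new lazy copy, the follower adds $Q(w\vee w')-Q(w)$ to $Q^+$ and $Q(w\vee w')-Q(w')$ to $Q^-$.
\end{enumerate}
Output the averages $\bar x$ and $\bar y$ of the strategies $x$ and $y$ over all iterations, weighted by $\theta$.
\end{algorithm}

\begin{theorem}\label{thm:lf}
Algorithm~\ref{alg:lf} takes at most $602Mr$ rounds, and
\[
\gap(\bar x,\bar y)\le8000\sqrt{N/M}\;r^{-3/2}.
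\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lf}.
\end{proof}

Short budgets are handled by a classical method.

\begin{corollary}\label{cor:budget}
There is an absolute constant $C_0$ such that, for every $L\ge1$, the players can find in at most $L$ rounds a pair with gap at most $C_0\rate(L)$.
\end{corollary}
\begin{proof}
If $L\ge602M$, apply Theorem~\ref{thm:lf} with $r=\lfloor L/(602M)\rfloor$. If $L=1$, output the uniform strategies. In the remaining case $\rate(L)\ge\min\{1,\sqrt{N/L}\}/602$. The follower then runs Hedge for $\lfloor L/2\rfloor$ iterations, and the leader answers each of its strategies with a best response. The gap of the averages is at most the average regret of Hedge, so it is at most $\min\{2,\sqrt{6N/L}\}$.
\end{proof}

\subsection{The Full Framework}\label{sec:full}

It remains to implement sending, to stay close to equilibrium in every round, and to guard against an adversary. Algorithm~\ref{alg:full} does all three. Its constant $C=64C_0+38$ is absolute.

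\begin{algorithm}[t]
\caption{The full protocol}\label{alg:full}
\begin{enumerate}
\item \textbf{Handshake.} Both players start with the uniform strategy. The $x$-player revises in rounds 2 and 4, and the $y$-player revises in round 3. A revising player keeps its strategy if it is a best response to the last feedback, and otherwise moves to a best response. The other player repeats its strategy. If the $x$-player does not move in round 4, both keep their strategies from then on. Otherwise, in round 5 each sends its number of actions as in Lemma~\ref{lem:handshake}.
\item \textbf{Epochs.} Let $(\bar x,\bar y)$ be uniform. Epoch $k=1,2,\dots$ has $2^k$ rounds. In the first, play $(\bar x,\bar y)$. In the others, run Corollary~\ref{cor:budget} with $L=2^k-1$, but whenever it calls for $(x,y)$, play
\[
(1-4^{-k})(\bar x,\bar y)+4^{-k}(x,y).
\]
An idle player plays $\bar x$ or $\bar y$. At the end of the epoch, replace $(\bar x,\bar y)$ by the output.
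\item \textbf{Safeguard.} A player with $d$ actions switches permanently to anytime Hedge if its regret after some round $t$ exceeds $2C\sqrt{t(1+\log d)}$, or if its feedback makes the next instruction undefined.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:handshake}
Suppose both players are honest. After round 4, both know whether the $x$-player moved in that round. If it did not, $(x_4,y_4)$ is an exact equilibrium. If it did, each player can send any real number in one round.
\end{lemma}
\begin{proof}
A move strictly changes $\ip x{Ay}$ while the other strategy is fixed. It therefore changes the opponent's feedback, which proves the first claim. If the $x$-player does not move in round 4, then $x_4=x_3$ and $y_4=y_3$ are best responses to each other.

If it does move, the $y$-player must have moved in round 3, since otherwise $x_3$ would still be a best response. Hence $A^\top x_3\ne A^\top x_4$ and $Ay_2\ne Ay_3$. To send $\sigma$, the $x$-player plays $(1-\tau)x_3+\tau x_4$ with $\tau=1/2+\arctan(\sigma)/\pi$. The $y$-player reads $\tau$ from its feedback. The $y$-player sends in the same way, using $y_2$ and $y_3$.
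\end{proof}

\begin{theorem}\label{thm:full}
Suppose the $x$-player follows Algorithm~\ref{alg:full}. For every $T\ge1$:
\begin{enumerate}
\item If the $y$-player is honest, then $\gap(x_T,y_T)\le C\rate(T)$, and both players have dynamic regret at most $5C\sqrt{MN}$.
\item Against any $y$-player, and for any feedback vectors in $[-1,1]^m$, we have $R_T=O(\sqrt{T\log m})$.
\end{enumerate}
The same holds with the players exchanged.
\end{theorem}
\begin{proof}
Consider honest players, and ignore the safeguard at first. The function $\rate$ is nonincreasing, while $t^{3/2}\rate(t)$ is nondecreasing and at least $1$. For $t\le7$ we thus have $\gap(x_t,y_t)\le2\le38\rate(t)$. If the handshake finds an equilibrium, all later gaps are zero.

Otherwise, the first round of an epoch reveals $A\bar y$ and $A^\top\bar x$. By linearity, the players then recover the feedback of each pair $(x,y)$ that the subroutine calls for. So the subroutine runs correctly. A round $t>7$ lies in an epoch $k\ge2$ with $t\le2^{k+2}$, and the previous epoch had budget $2^{k-1}-1\ge t/16$. Convexity of the gap gives
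\[
\gap(x_t,y_t)\le C_0\rate(2^{k-1}-1)+2\cdot4^{-k}\le64C_0\rate(t)+32t^{-2}\le C\rate(t).
\]

Each regret up to round $t$ is therefore at most $C\sum_{l\le t}\sqrt{N/l}\le2C\sqrt{Nt}$. Since $N\le1+\log d$ for both players, the safeguard is never triggered. Moreover,
\[
\sum_{t\ge1}\rate(t)\le\sum_{t\le M}\sqrt{N/t}+M\sqrt N\sum_{t>M}t^{-3/2}\le2\sqrt{MN}+3\sqrt{MN}.
\]
This proves the first claim.

Against any opponent, the regret up to the switch is at most $2C\sqrt{T(1+\log m)}+2$. The regret after the switch is $O(\sqrt{T\log m})$. Regret is subadditive over time intervals, which proves the second claim.
\end{proof}

\begin{remark}
We count rounds, not local computation, and we have not optimized constants. The protocol uses exact feedback and signaling, as does that of \citet{LbH}. It sends only a constant number of scale factors, step sizes and normalizers per iteration, and never packs a vector into the digits of a number. It stores $O(r)$ vectors, so it does not meet the additional bounded-storage requirement of \citet{DDK}.
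\end{remark}

\section{A Matching Lower Bound}\label{sec:lower}

We now allow centralized algorithms. In round $t$, such an algorithm chooses any $(x_t,y_t)\in\RR^m\times\RR^n$ as a function of $m,n,T$ and the earlier answers, and it receives $(Ay_t,A^\top x_t)$. Every deterministic protocol is of this kind.

\begin{theorem}\label{thm:lower}
Let $m\ge3T^2$ and $n\ge16T$, and put $M'=\log(m/(3T^2))$ and $N'=\log(n/(16T))$. For every deterministic algorithm there are $A,A'\in[-1,1]^{m\times n}$ that give the same answers in the first $T$ rounds and whose values satisfy
\[
V(A')-V(A)\ge\frac18\min\Big\{1,\frac{M'}T\Big\}\min\Big\{1,\sqrt{\frac{N'}T}\Big\}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The matrices are telescoping sums of rank-one terms orthogonal to the past queries, as in \citet{KS}. The column vectors, and the multiplicatively updated strategy that correlates with all of them, follow \citet{T26}. His rows are halved in each round, which limits that construction to about $\log m$ rounds. The new ingredient is to retire only a fraction of about $M'/T$ of the row weight per round, in a way that keeps all entries bounded and separates the two values.

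Any estimate of the value computed from the answers, such as $\ip{x_T}{Ay_T}$, is off by at least half of this difference on $A$ or on $A'$. If $m\ge n\ge n_0(\delta)$ and $T\le\min\{m^{1/2-\delta},n^{1-\delta}\}$, then $M'\ge\delta M$ and $N'\ge\delta N/2$. This gives the converse in Theorem~\ref{thm:informal}.

\begin{corollary}
There is an absolute $\varepsilon_0>0$ such that, for all large $n$ and all $\varepsilon\in[n^{-0.7},\varepsilon_0]$, the deterministic query complexity of finding a pair with gap at most $\varepsilon$ in an $n\times n$ game is $\Theta(\varepsilon^{-2/3}\log n)$.
\end{corollary}
\begin{proof}
The upper bound is Corollary~\ref{cor:budget} with $M=N$. For the lower bound, one more query turns such a pair into an estimate of $V$ with error at most $\varepsilon$. Let $T$ be the total number of queries. If $T\le n^{0.48}$, Theorem~\ref{thm:lower} forces $\varepsilon\ge c\min\{1,(M/T)^{3/2}\}$ for an absolute $c>0$. With $\varepsilon_0<c$, this gives $T\ge M(c/\varepsilon)^{2/3}$. Otherwise $T>n^{0.48}\ge M\varepsilon^{-2/3}$ for large $n$.
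\end{proof}

\section{Conclusion and Future Work}

Decentralized players can approach equilibrium at the rate $\rate(T)$ in every round, with bounded dynamic regret and optimal protection against an adversary. In high dimension no deterministic algorithm does better by more than a constant factor, even with central control.

Our upper bound holds for all $m,n,T$. We have proved it tight only for deterministic algorithms and, when $m\ge n$, for $T\le\min\{m^{1/2-\delta},n^{1-\delta}\}$. Some restriction is necessary, because $O(n)$ rounds suffice to solve the game exactly. The exact logarithmic factors for the remaining $T\le n$, and for randomized algorithms, are open. It would also be interesting to know whether $1/T$ can be beaten with bounded storage.

\appendix
\numberwithin{equation}{section}

\section{Lazy Exponential Weights}\label{app:lazy}

In this appendix we prove Lemma~\ref{lem:lazy}. Consider one update, and let $\delta=w'-w$. If $\delta_i>0$, then $w_i'$ is the left endpoint of its interval, so $p'_i=2w'_i$. If $\delta_i<0$, it is the right endpoint, so $p'_i=w'_i/2$. In all cases $(p'_i/w'_i)\delta_i\ge\delta_i+|\delta_i|/2$. Using $p'_i/b_i=\tau w_i/w'_i$ and $\log z\le z-1$, we get
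\[
0\le\KL(p'\|b)=\log\tau+\sum_ip'_i\log\frac{w_i}{w'_i}\le\log\tau-\sum_i\frac{p'_i}{w'_i}\delta_i .
\]
Hence $\log\tau\ge\|w'\|_1-\|w\|_1+\frac12\|w'-w\|_1$. Since $\|w_1\|_1=1$ and $\|w_{T+1}\|_1\ge1/2$, summing over the updates gives
\begin{equation}\label{eq:tau}
\sum_t\log\tau_t\ge-\frac12+\frac12\sum_t\|w_{t+1}-w_t\|_1 .
\end{equation}
On the other hand, $p_{t+1,i}w_{t+1,i}=\tau_t\,p_{t,i}w_{t,i}\,e^{g_{t,i}}/\ip{p_t}{e^{g_t}}$. The product $p_iw_i$ starts at $d^{-2}$ and never exceeds $2$. Therefore, for every $i$,
\[
\sum_t\big(g_{t,i}-\log\ip{p_t}{e^{g_t}}+\log\tau_t\big)\le\log2+2\log d .
\]
Substituting \eqref{eq:tau} and using $\log2+1/2\le2$ finishes the proof.\qed

\section{The Follower's Response}\label{app:response}

In this appendix we prove Lemma~\ref{lem:response}. Let $\phi_j(\xi)=\max\{0,q_j+6w_jh(\xi)\}$, and recall that $3q_j\le6w_j\le12q_j$. The map $\nu\mapsto\sum_j\phi_j(g_j-\nu)$ is continuous, goes from $\infty$ to $0$, and is strictly decreasing while positive. So $\nu$ is well defined. Write $y=Y(g)$ and $\xi=g-\nu\one$, and define $y',\nu',\xi'$ from $g'$ in the same way.

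\medskip
\noindent\textbf{The margin.} If $\xi_j\ge0$, then $3h(\xi_j)\ge e^{\xi_j}-1$, so $y_j\ge q_je^{\xi_j}$. If $\xi_j<0$, then $q_j+6w_j\xi_j\le q_j(1+\xi_j)$, so $y_j\le q_je^{\xi_j}$. In both cases $y_j\xi_j\ge q_j\xi_je^{\xi_j}$. With $\psi(z)=ze^z-e^z+1\ge0$, we obtain
\begin{equation}\label{eq:mu}
\mu=\ip y\xi-\log\ip q{e^\xi}\ge\ip y\xi-\ip q{e^\xi}+1\ge\sum_jq_j\psi(\xi_j)\ge0 .
\end{equation}

\noindent\textbf{The linearization.} By monotonicity $|\nu-\nu'|\le\sigma$, so $\|\xi-\xi'\|_\infty\le2\sigma\le1/24$. Put
\[
\zeta_j=y_j-y'_j-6w_j(\xi_j-\xi'_j).
\]
On $[-1/12,1]$ the function $\phi_j$ is affine with slope $6w_j$. So $\zeta_j=0$ if $|\xi_j|\le1/24$.

Suppose $|\xi_j|>1/24$. Between $\xi_j$ and $\xi'_j$, the function $\phi_j(z)-6w_jz$ has Lipschitz constant at most $12q_j\max\{1,e^{\xi_j}\}$. Both $\psi(-z)$ and $e^{-z}\psi(z)$ are increasing in $z\ge0$ and at least $z^2/2-z^3/3$. At $z=1/24$ this quantity exceeds $1/1200$. Hence $\max\{1,e^{\xi_j}\}\le1200\,\psi(\xi_j)$, and $|\zeta_j|\le28800\,\sigma q_j\psi(\xi_j)$. By \eqref{eq:mu}, $\|\zeta\|_1\le28800\,\sigma\mu$.

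Finally, apply $\Pi=I-w\one^\top/\|w\|_1$ to the identity $y-y'=6\,\diag(w)(\xi-\xi')+\zeta$. We have $\Pi(y-y')=y-y'$, $\Pi\,\diag(w)=Q(w)$ and $Q(w)\one=0$. Thus
\[
y-y'=6Q(w)(g-g')+\Pi\zeta,\qquad\|\Pi\zeta\|_1\le2\|\zeta\|_1\le6\cdot10^4\,\sigma\mu.\qed
\]

\section{The Leader--Follower Method}\label{app:lf}

In this appendix we prove Theorem~\ref{thm:lf}. A subscript $t$ denotes the iteration, and we drop it when only one iteration is involved. Note that $\lambda^2MN=10^{-6}r$.

\medskip
\noindent\textbf{Step 0: the algorithm is well defined.} The quadratic
\[
F(x)=\lambda M\big(\ip x{Ay^0}-3\lambda N\ip{x-p}{B(x-p)}\big)
\]
has gradient $\lambda Mf(x)$. Let $x$ maximize $F-\KL(\cdot\|p)$ over the compact convex set $K=\{x'\in\Delta_m:\KL(x'\|p)\le1/r\}$. Moving from $x$ toward any $x'\in K$ and using convexity of $\KL$ shows that $x$ also maximizes the concave function $x'\mapsto\lambda M\ip{x'}{f(x)}-\KL(x'\|p)$ over $K$. The point $p$ is strictly feasible, so the constraint has a Lagrange multiplier $\ell\ge0$. Then \eqref{eq:leader} holds with $s=1/(1+\ell)$.

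Line 6 preserves $Q^+-Q^-=Q(w)$ and $Q^\pm\one=0$, and it only increases $Q^\pm$ in the semidefinite order. The follower knows $A^\top v$, so it can compute $Q^\pm A^\top v$, whose coordinates sum to zero. Hence the deliveries in line 3 are possible.

Let $S^\pm=AQ^\pm A^\top$. If $E=S^\pm-B^\pm\succeq0$, then the vector $u=u^\pm$ of line 5 satisfies
\begin{equation}\label{eq:sr1}
Ev=\ip uv\,u,\qquad uu^\top\preceq E,
\end{equation}
by the Cauchy--Schwarz inequality for the form $E$. By induction, $0\preceq B^\pm\preceq S^\pm$ at all times.

Lines 1--4 take at most $2+2+8+2=14$ rounds, and there are at most $43Mr$ iterations. This gives the bound of $602Mr$ rounds.

\medskip
\noindent\textbf{Step 1: a global budget.} Let $\Lambda=\lambda\sum_t\theta_t$. Let $P_a$ and $P_w$ be the total $\ell_1$ movements of $a$ and $w$. Apply Lemma~\ref{lem:lazy} to each player, divide by $M$ and $N$ respectively, and add. This gives
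\begin{equation}\label{eq:budget}
\Lambda\,\gap(\bar x,\bar y)+\sum_tG_t+\frac{P_a}{2M}+\frac{P_w}{2N}\le4,
\end{equation}
where the first term is read as $0$ if $\Lambda=0$. Every term is nonnegative, by line 4. In particular $P_a+P_w\le8M$.

Call a block \emph{calm} if each of $a$ and $w$ moves by at most $1$ in total during it. At most $8M$ blocks are not calm, so at least $34M$ blocks are calm.

\medskip
\noindent\textbf{Step 2: in a calm block the model is usually accurate.} Fix a calm block. In this step, sums and maxima over $t$ range over its $r$ iterations.

Let $z\in[-1,1]^n$ be a row of $A$. By \eqref{eq:Q}, $\ip z{Q(w)z}\le\|w\|_1\le2$. Each update in line 6 raises $\ip z{Q^\pm z}$ by at most $4\|w'-w\|_1$. To see this, evaluate \eqref{eq:Q} for $w\vee w'$ at the minimizer $c\in[-1,1]$ that belongs to $w$ or to $w'$. So $S^\pm_{ii}\le6$ throughout the block. Put $U_{t,i}=(u^+_{t,i})^2+(u^-_{t,i})^2$. Since $B^\pm\preceq S^\pm$,
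\begin{equation}\label{eq:U}
\sum_tU_{t,i}\le12\qquad\text{for every }i .
\end{equation}

Let $W_i=\max_t\max\{p_{t,i},x_{t,i}\}$. Calmness gives $\sum_i\max_ta_{t,i}\le2+1$, and so $\sum_i\max_tp_{t,i}\le6$. If $x_{t,i}>2p_{t,i}$, then $x_{t,i}\le4v_{t,i}^2/x_{t,i}$. By \eqref{eq:kl} and \eqref{eq:leader}, such coordinates of $x_t$ have total mass at most $8/r$. Hence
\[
\sum_iW_i\le2\cdot6+r\cdot\frac8r=20 .
\]
Define $\rho_t=\sum_iW_iU_{t,i}$. By \eqref{eq:U}, $\sum_t\rho_t\le240$. Call an iteration of a calm block \emph{good} if $\rho_t\le480/r$. At least half of the iterations of each calm block are good. So there are at least $17Mr$ good iterations in all.

\medskip
\noindent\textbf{Step 3: every good iteration makes progress.} Fix a good iteration. Let $\theta$ and $G$ have their values before the test in line 4, and let $\kappa=\KL(x\|p)\le1/r$. We claim that
\begin{equation}\label{eq:progress}
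MG\ge\frac{\theta\kappa}{2s}+\frac{\theta\mu}2 .
\end{equation}
The terms $\pm\theta\lambda\ip x{Ay}$ cancel in the following identity:
\begin{equation}\label{eq:Gsplit}
MG=\Gamma_p(x,\theta\lambda MAy)+\frac MN\,\Gamma_q(y,\theta g).
\end{equation}
By \eqref{eq:scale} and $M\ge N$, the second term is at least $\theta\mu$.

For the first term, we compare $Ay$ with the prediction $f(x)$. Let $g'=-\lambda NA^\top p$. Then $g-g'=-\lambda NA^\top v$, and by \eqref{eq:kl},
\[
\|g-g'\|_\infty\le\lambda N\|v\|_1\le10^{-3}\sqrt{2N/M}\le1/48 .
\]
Lemma~\ref{lem:response} and \eqref{eq:sr1} give $Ay=f(x)+e_1+e_2$, where
\[
\|e_1\|_\infty\le6\cdot10^4\,\lambda N\|v\|_1\,\mu,\qquad
e_2=-6\lambda N\big(\ip{u^+}v\,u^+-\ip{u^-}v\,u^-\big).
\]
Put $z_1=4\theta\lambda Me_1$ and $z_2=4\theta\lambda Me_2$. By concavity,
\begin{equation}\label{eq:three}
\Gamma_p(x,\theta\lambda MAy)\ge\tfrac12\Gamma_p\big(x,2\theta\lambda Mf(x)\big)+\tfrac14\Gamma_p(x,z_1)+\tfrac14\Gamma_p(x,z_2).
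\end{equation}
We bound the three terms in turn.

\smallskip
\emph{The prediction.} By \eqref{eq:leader}, $\Gamma_p(x,s\lambda Mf(x))=\kappa$. Since $2\theta\le s$, inequality \eqref{eq:scale} shows that the first term of \eqref{eq:three} is at least $\theta\kappa/s$.

\smallskip
\emph{The nonlinearity.} We have $\|z_1\|_\infty\le0.24\,r\|v\|_1\theta\mu$. Since $r\theta\mu\le1$ and $\|v\|_1^2\le2/r$, this is less than $1$. By \eqref{eq:small},
\[
\Gamma_p(x,z_1)\ge-\|v\|_1\|z_1\|_\infty-\|z_1\|_\infty^2\ge-0.48\,\theta\mu-0.1152\,r(\theta\mu)^2\ge-0.6\,\theta\mu .
\]

\emph{The model error.} Let $\beta^2=\ip{u^+}v^2+\ip{u^-}v^2$. By Cauchy--Schwarz and \eqref{eq:kl},
\[
\beta^2\le\rho\sum_i\frac{v_i^2}{W_i}\le2\rho\kappa\le\frac{960\,\kappa}r\le\frac{960}{r^2}.
\]
Write $\eta=24\cdot10^{-6}$. Then $|z_{2,i}|\le\eta\theta r\beta\sqrt{U_i}\le\eta\sqrt{960\cdot12}<1$, by \eqref{eq:U}. Using $p\le W$, we also have
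\[
|\ip v{z_2}|\le\eta\theta r\beta^2\le960\,\eta\,\theta\kappa,\qquad
\ip p{z_2^2}\le\eta^2\theta^2r^2\beta^2\rho\le960\cdot480\,\eta^2\,\theta\kappa .
\]
The two coefficients sum to less than $1/40$. By \eqref{eq:small}, $\Gamma_p(x,z_2)\ge-\theta\kappa/40$.

\smallskip
Combining these bounds with \eqref{eq:Gsplit} and \eqref{eq:three} gives
\[
MG\ge\frac{\theta\kappa}s-0.15\,\theta\mu-\frac{\theta\kappa}{160}+\theta\mu ,
\]
which implies \eqref{eq:progress} because $s\le1$.

\medskip
\noindent\textbf{Step 4: counting.} By \eqref{eq:progress}, a good iteration passes the test in line 4. There are three cases.
\begin{itemize}
\item If $\theta=1/(r\mu)$, then $G\ge1/(2Mr)$.
\item If $\theta=s/2$ and $s<1$, then $\kappa=1/r$, and so $G\ge1/(4Mr)$.
\item Otherwise $\theta=1/2$.
\end{itemize}
By \eqref{eq:budget}, at most $16Mr$ iterations have $G\ge1/(4Mr)$. So at least $Mr$ of the good iterations have $\theta=1/2$, and $\Lambda\ge\lambda Mr/2$. Using \eqref{eq:budget} once more,
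\[
\gap(\bar x,\bar y)\le\frac8{\lambda Mr}=8000\sqrt{N/M}\;r^{-3/2}.\qed
\]

\section{The Lower Bound}\label{app:lower}

In this appendix we prove Theorem~\ref{thm:lower}. Set
\[
\alpha=\tfrac12\min\{1,M'/T\},\qquad\omega=\tfrac12\min\{1,\sqrt{N'/T}\}.
\]
We build the matrices while running the algorithm. We use the fact that a nonempty intersection of a box with $k$ hyperplanes has a vertex, at which all but at most $k$ coordinates sit at an endpoint of their interval.

\medskip
\noindent\textbf{The column vectors.} Let $\pi_0=\one/n$. For $k=1,\dots,T+1$, let $u_k$ be a vertex of the set of $u\in[-1,1]^n$ that are orthogonal to
\[
y_1,\dots,y_{k-1},\qquad\pi_{k-1}\circ u_1,\dots,\pi_{k-1}\circ u_{k-1},\qquad\pi_{k-1},\qquad\pi_{k-1}^2 .
\]
There are $2k\le4T$ constraints. Put $\sigma_k=\ip{\pi_{k-1}}{u_k^2}$ and $\pi_k=\pi_{k-1}\circ(\one+\omega u_k/\sigma_k)$.

We check by induction that $\sigma_k\ge1/2$, $\pi_k\in\Delta_n$ and $\|\pi_k\|_2^2\le(1+4\omega^2)^k/n$. The hypothesis for $k-1\le T$ gives $\|\pi_{k-1}\|_2^2\le e^{N'}/n=1/(16T)$. By Cauchy--Schwarz, any $4T$ coordinates of $\pi_{k-1}$ have mass at most $1/2$. All but $4T$ coordinates of $u_k$ equal $\pm1$, so $\sigma_k\ge1/2$. Hence $\omega/\sigma_k\le2\omega\le1$ and $\pi_k\ge0$. Orthogonality to $\pi_{k-1}$ gives $\pi_k\in\Delta_n$. Orthogonality to $\pi_{k-1}^2$ gives $\|\pi_k\|_2^2\le(1+4\omega^2)\|\pi_{k-1}\|_2^2$, which completes the induction.

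The constraints also give $\ip{u_k}{\pi_k}=\omega$, and $\ip{u_l}{\pi_k}=\ip{u_l}{\pi_{k-1}}$ for $l<k$. So $\pi=\pi_{T+1}$ satisfies
\begin{equation}\label{eq:pi}
\ip{u_k}\pi=\omega\qquad\text{for }k=1,\dots,T+1 .
\end{equation}

\noindent\textbf{The row vectors.} Let $s_0=\one\in\RR^m$, and write $I_t=\{i:s_{t,i}=1\}$. For $t=1,\dots,T$, let $s_t$ be a vertex of the set of $s$ such that $0\le s\le s_{t-1}$ and $s-(1-\alpha)s_{t-1}$ is orthogonal to $x_1,\dots,x_t$ and to the indicator of $I_{t-1}$. This set contains $(1-\alpha)s_{t-1}$. Define
\[
d_0=\alpha\one,\qquad d_t=s_t-(1-\alpha)s_{t-1}.
\]
The coordinates of $s_t$ in $I_{t-1}$ sum to $(1-\alpha)|I_{t-1}|$, and all but $t+1$ of them are $0$ or $1$. So $|I_t|\ge(1-\alpha)|I_{t-1}|-(T+1)$. Since $1-\alpha\ge e^{-2\alpha}$ and $2\alpha T\le M'$,
\begin{equation}\label{eq:survivor}
|I_T|\ge e^{-M'}m-T(T+1)\ge3T^2-2T^2>0 .
\end{equation}

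\noindent\textbf{The answers.} In round $t$, the vectors $u_t$ and $d_t$ are determined by the queries made so far. We answer $(x_t,y_t)$ using the matrix
\[
A_t=-\frac12\sum_{k=1}^t(d_{k-1}-d_k)u_k^\top .
\]
At the end we set $A'=A_T$ and $A=A_T-\frac12d_Tu_{T+1}^\top$. Both $A-A_t$ and $A'-A_t$ are linear combinations of matrices $d_lu_k^\top$ with $l\ge t$ and $k>t$. For these indices, $\ip{d_l}{x_t}=0$ and $\ip{u_k}{y_t}=0$. Hence both $A$ and $A'$ reproduce every answer, and the algorithm makes the same queries on both.

\medskip
\noindent\textbf{The values.} Comparing the coefficients of each $u_k$ shows that
\[
-2A=\sum_{k=1}^T(s_{k-1}-s_k)\big(u_k-(1-\alpha)u_{k+1}\big)^\top+s_T\,(\alpha u_{T+1})^\top .
\]
The same formula with $u_{T+1}$ replaced by $0$ gives $-2A'$. The vectors $s_{k-1}-s_k$ and $s_T$ are nonnegative and sum to $\one$. So every row of $-2A$ and of $-2A'$ is a convex combination of vectors in $[-2,2]^n$. Hence $A,A'\in[-1,1]^{m\times n}$.

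By \eqref{eq:pi}, each of the vectors $u_k-(1-\alpha)u_{k+1}$ and $\alpha u_{T+1}$ has inner product $\alpha\omega$ with $\pi$. Thus $A\pi=-\frac12\alpha\omega\one$, and $V(A)\le-\alpha\omega/2$.

By \eqref{eq:survivor}, some row $i$ has $s_{k,i}=1$ for all $k$. That row of $A'$ is zero, so $V(A')\ge0$. Therefore $V(A')-V(A)\ge\alpha\omega/2$, which is the claimed bound.\qed

\end{document}
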